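\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16.0cm,textheight=21.0cm,centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The degenerate $2$-Hessian equation]
{A short proof of global $C^{1,1}$ solvability for the degenerate $2$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lyu's theorem that the Dirichlet problem for $\sigma_{2}[D^{2}u]=f$ has a unique admissible solution in $C^{1,1}(\overline{\Omega})$ when $\Omega$ is a strictly mean convex $C^{3,1}$ domain, the boundary values are $C^{3,1}$, and $0\leq f\in C^{1,1}(\overline{\Omega})$.
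Two comparison arguments near the boundary bound the maximum of $\Delta u$ by a power of itself with exponent less than one.
The proof needs neither a semiconvexity estimate nor a weak interior estimate, and it gives semiconvexity as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^{n}$, $n\geq2$, be a bounded domain.
We study the Dirichlet problem
\begin{equation}\label{eq:problem}
\begin{cases}
\sigma_{2}\big[D^{2}u\big]=f\geq0\quad\text{in}\ \Omega,\\
u=\varphi\quad\text{on}\ \partial\Omega.
\end{cases}
\end{equation}
Here $\sigma_{k}[X]$ is the $k$-th elementary symmetric function of the eigenvalues of a symmetric matrix $X$, so that $2\sigma_{2}[X]=(\tr X)^{2}-|X|^{2}$ in the Frobenius norm.
A solution is \emph{$2$-admissible} if $\Delta u\geq|D^{2}u|$.
When $u\in C^{1,1}$, this inequality and the equation are required almost everywhere.
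The boundary is \emph{strictly mean convex} if the sum of its principal curvatures is positive, the sign being fixed so that balls have this property.

The nondegenerate problem was solved by Caffarelli-Nirenberg-Spruck \cite{CNS}; see also Trudinger \cite{Trudinger}.
We use their result in the following form: \emph{if $\partial\Omega$ is smooth and strictly mean convex, $\varphi\in C^{\infty}(\partial\Omega)$, and $f\in C^{\infty}(\overline{\Omega})$ is positive on $\overline{\Omega}$, then \eqref{eq:problem} has a $2$-admissible solution in $C^{\infty}(\overline{\Omega})$.}

When $f$ may vanish, global $C^{1,1}$ solvability of the $k$-Hessian equation under $f^{1/k}\in C^{1,1}$ is due to Krylov \cite{KrylovWeak,KrylovGeneral}, with a shorter proof by Ivochkina-Trudinger-Wang \cite{ITW}.
The latter authors asked whether $f^{1/(k-1)}\in C^{1,1}$ is enough.
This exponent cannot be improved \cite{Wang,DPZ}.
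The answer was known to be positive for $k=n$ by Guan-Trudinger-Wang \cite{GTW}.
Dong \cite{Dong} treated zero boundary values, and Jiao-Wang \cite{JW} proved the a priori estimate for convex solutions on uniformly convex domains.

Lyu \cite{Lyu} recently settled the case $k=2$, and to our knowledge that is the only proof so far.
It has three parts: a global lower bound for $\sigma_{3}[D^{2}u]$, which gives semiconvexity; estimates for two quotients near the boundary, which use semiconvexity; and a modification of the Krylov-type weak interior estimate of \cite{LyuD}.
We give a proof in which the first and third parts are absent and the second is much shorter.

By \emph{the data} we mean $n$, $\|\varphi\|_{C^{3,1}(\partial\Omega)}$, $\|f\|_{C^{1,1}(\overline{\Omega})}$, the diameter of $\Omega$, the $C^{3,1}$ bounds of a boundary atlas, the width of a tubular neighborhood of $\partial\Omega$, and a positive lower bound for the mean curvature.
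The data do not include $\inf_{\Omega}f$.

\begin{theorem}\label{thm:estimate}
Suppose that $\partial\Omega$ is smooth and strictly mean convex, that $\varphi$ and $f$ are smooth, and that $f>0$ on $\overline{\Omega}$.
If $u\in C^{\infty}(\overline{\Omega})$ is a $2$-admissible solution of \eqref{eq:problem}, then $\|u\|_{C^{2}(\overline{\Omega})}\leq C$, where $C$ depends only on the data.
\end{theorem}

Approximation then gives the main theorem of \cite{Lyu}.

\begin{theorem}[{\cite[Theorem 1.2]{Lyu}}]\label{thm:main}
Suppose that $\partial\Omega\in C^{3,1}$ is strictly mean convex, $\varphi\in C^{3,1}(\partial\Omega)$, and $0\leq f\in C^{1,1}(\overline{\Omega})$.
Then \eqref{eq:problem} has exactly one $2$-admissible solution $u\in C^{1,1}(\overline{\Omega})$, and $\|u\|_{C^{1,1}(\overline{\Omega})}\leq C$, where $C$ depends only on the data.
\end{theorem}

In particular, every $2$-admissible solution in $C^{1,1}(\overline{\Omega})$ satisfies $\sigma_{3}[D^{2}u]\geq-C$ and $D^{2}u\geq-CI$, which recovers \cite[Theorem 1.1]{Lyu}.
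The separate results of that paper on sharpness and on $k\geq3$ in the ball are not discussed here.

To describe the proof, put $M=1+\max\Delta u$, and let $s$ be the tangential trace of $D^{2}u$ and $h$ the vector of its mixed tangential-normal entries.
As in \cite{GTW,JW,Lyu}, the difficulty is to bound $|h|^{2}/s$ on $\partial\Omega$.
We aim only for the bound $CM^{1-\gamma}$ with some $\gamma>0$, which implies $M\leq CM^{1-\gamma}$.
Allowing this dependence on $M$ simplifies the argument in three ways.
\begin{enumerate}
\item A differential inequality for $s$ lets us apply the maximum principle to a power, with exponent less than one, of $s$ corrected by lower order terms.
Away from $\partial\Omega$ the trivial bound $s\leq2M$ then suffices, so no interior estimate is needed.
\item All error terms are controlled by the equation itself, written in the form \eqref{eq:identity}.
This replaces semiconvexity.
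\item The bound for $h$ follows from one explicit barrier on a strip of width $M^{\gamma-1}$.
\end{enumerate}

We owe several ideas to \cite{Lyu}: the plan of estimating first $s$ and then $h$, the auxiliary quantities $U$, $z$ and $Z$ (up to normalization), the use of touching paraboloids in Lemma \ref{lem:boundary}, and the splitting of third derivatives in Lemma \ref{lem:jacobi}.
Lemma \ref{lem:support} is a version of a barrier argument from \cite{Trudinger,JW,Lyu}, and Lemma \ref{lem:reduction} is standard \cite{CNS,JW}.
Lemma \ref{lem:jacobi} is similar in spirit to the Jacobi inequalities used for interior estimates, as in \cite{SY}.
All these lemmas are proved below.
Apart from textbook facts, we quote only the existence theorem stated above.

Section \ref{sec:prelim} contains the preliminary estimates.
Section \ref{sec:trace} estimates the tangential trace.
Section \ref{sec:global} estimates the mixed derivatives and proves both theorems.

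\section{Preliminary estimates}\label{sec:prelim}

Until Section \ref{sec:existence}, $u$ is as in Theorem \ref{thm:estimate} and $M=1+\max_{\overline{\Omega}}\Delta u$.
The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on the data.
Repeated indices are summed.

\subsection{The equation near the boundary}

For symmetric matrices, write $X:X'=\tr(XX')$ and $\langle X,X'\rangle=\tr X\,\tr X'-X:X'$.
Set
\[
H=D^{2}u,\qquad F=(\Delta u)I-H,\qquad Lv=F^{ij}v_{ij}=\langle H,D^{2}v\rangle.
\]
The equation is $\langle H,H\rangle=2f$.
Thus $|H|<\Delta u$, $F>0$ and $\tr F=(n-1)\Delta u$.
For a constant vector $e$, with $H_{e}=D^{2}u_{e}$,
\begin{equation}\label{eq:linearized}
Lu=2f,\qquad Lu_{e}=f_{e},\qquad Lu_{ee}=f_{ee}-\langle H_{e},H_{e}\rangle.
\end{equation}

Let $d$ be the distance to $\partial\Omega$, $\pi$ the nearest point projection, and $\Omega_{t}=\{x\in\overline{\Omega}:d(x)\leq t\}$.
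Put
\[
\nu=Dd,\qquad P=I-\nu\otimes\nu,\qquad A=-D^{2}d,\qquad\tau=\tr A,\qquad D_{T}=PD.
\]
Fix $T>0$ and $\tau_{0}>0$, depending only on the data, such that $\|d\|_{C^{4}}\leq C$ and $\tau\geq\tau_{0}$ in $\Omega_{T}$.
We have $A\nu=0$ and
\begin{equation}\label{eq:geometry}
\partial_{j}\nu=-Ae_{j},\qquad
\partial_{j}P=Ae_{j}\otimes\nu+\nu\otimes Ae_{j},\qquad
\nu\cdot(\partial_{jk}P)\nu=2(A^{2})_{jk}.
\end{equation}
In particular, $\nu$ and $P$ are constant on normal lines.
If $D_{T}^{2}v$ denotes the intrinsic Hessian of $v|_{\partial\Omega}$, then
\begin{equation}\label{eq:gauss}
P(D^{2}v)P=D_{T}^{2}v-v_{\nu}A\quad\text{on }\partial\Omega.
\end{equation}

In $\Omega_{T}$ define
\[
s=P:H=\nu\cdot F\nu>0,\qquad h=PH\nu,\qquad\mu=\sqrt{s\Delta u}.
\]
Since $u_{\nu\nu}=\Delta u-s$, the equation can be written as
\begin{equation}\label{eq:identity}
2s\Delta u=2f+\big|H-(\Delta u)\nu\otimes\nu\big|^{2}=2f+|PHP|^{2}+2|h|^{2}+s^{2}.
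\end{equation}
It follows that $f\leq\mu^{2}$, $|h|\leq\mu$, $s\leq\sqrt{2}\mu\leq2\Delta u$, and
\begin{equation}\label{eq:rankone}
H=(\Delta u)\nu\otimes\nu+O(\mu),\qquad F=(\Delta u)P+O(\mu),\qquad Ld=-\tau\Delta u+O(\mu).
\end{equation}
The matrices $F$ and $H$ commute, and \eqref{eq:rankone} gives
\begin{equation}\label{eq:products}
F\nu=s\nu-h=O(\mu),\qquad|FH|\leq C\mu\Delta u,\qquad|PHF\nu|\leq C\mu^{2}.
\end{equation}
Along a unit speed geodesic of a closed hypersurface $\{d=t\}$, the function $f$ is positive with bounded second derivative.
Taylor's formula therefore gives
\begin{equation}\label{eq:rhs}
|D_{T}f|^{2}\leq Cf\quad\text{in }\Omega_{T}.
\end{equation}

Finally, let $\rho=d-N_{0}d^{2}$.
Where $4N_{0}d\leq1$, we have
\[
L\rho=(1-2N_{0}d)Ld-2N_{0}s\leq-\tfrac{1}{2}\tau_{0}\Delta u+C\sqrt{s\Delta u}-2N_{0}s.
\]
Fixing $N_{0}$ large and then decreasing $T$, we obtain
\begin{equation}\label{eq:barrier}
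L\rho\leq-c\Delta u,\qquad d/2\leq\rho\leq d,\qquad|D\rho|\geq1/2\quad\text{in }\Omega_{T}.
\end{equation}

\subsection{Reduction to the boundary}

\begin{lemma}\label{lem:reduction}
We have $\|u\|_{C^{1}(\overline{\Omega})}\leq C$ and $M\leq C+\max_{\partial\Omega}\Delta u$.
\end{lemma}

\begin{proof}
Translate so that $1\leq|x|\leq C$ in $\Omega$.
Since $2f\leq(\Delta u)^{2}$ and $f\leq C$, we have $0<Lu\leq C\Delta u$, while $L|x|^{2}=2(n-1)\Delta u$.
The maximum principle gives $|u|\leq C$.
Next, $|L(u-\varphi\circ\pi)|\leq C\Delta u$, so \eqref{eq:barrier} gives $|u-\varphi\circ\pi|\leq C\rho$ in $\Omega_{T}$.
Hence $|Du|\leq C$ on $\partial\Omega$.

Let $e$ be a unit vector.
At an interior maximum of $u_{e}+N|x|^{2}$ we would have $\Delta u\geq|Du_{e}|\geq2N$ and $0\geq f_{e}+2(n-1)N\Delta u$.
This is impossible for large $N$, so $|Du|\leq C$ in $\Omega$.

At an interior maximum of $\Delta u+|x|^{2}$ we have $|D\Delta u|\leq C$ and, by \eqref{eq:linearized},
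\[
0\geq\Delta f+|D^{3}u|^{2}-|D\Delta u|^{2}+2(n-1)\Delta u.
\]
Thus $\Delta u\leq C$ at such a point, which proves the second assertion.
\end{proof}

\subsection{Estimates on the boundary}

In $\Omega_{T}$ set
\[
Y=(D_{T}\varphi)\circ\pi,\qquad U=PDu-Y,\qquad z=\dv Y-\tau u_{\nu}.
\]
Then $\|Y\|_{C^{3}}+|U|+|z|\leq C$.
The field $U$ is tangential and vanishes on $\partial\Omega$, and \eqref{eq:geometry} gives $\partial_{\nu}U=h$ and $\dv U=s-z$.
On $\partial\Omega$ we have $\dv U=\nu\cdot\partial_{\nu}U=0$, so
\begin{equation}\label{eq:sz}
z=s>0\quad\text{on }\partial\Omega.
\end{equation}
Since $D(u_{\nu})=H\nu-ADu$,
\begin{equation}\label{eq:Dz}
z_{\nu}=-\tau\Delta u+\tau s+O(1),\qquad D_{T}z=p-\tau h,
\end{equation}
where $p=D_{T}\dv Y-u_{\nu}D_{T}\tau+\tau ADu$.
Also, $Lz=-\tau f_{\nu}+O(|FH|+\Delta u)$ by \eqref{eq:linearized}, so \eqref{eq:products} gives
\begin{equation}\label{eq:Lz}
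|Lz|\leq C(1+\Delta u+\mu\Delta u).
\end{equation}

We say that a scalar, vector or matrix field $\Theta$ is \emph{of first order} if $\Theta=\Theta_{0}+\Theta_{1}Du$, where $\Theta_{0}$ and $\Theta_{1}$ have $C^{0,1}$ norms bounded by the data.
Examples are $z$ and $p$.
Such a field satisfies $|\Theta|\leq C$ and $|\Theta-\Theta\circ\pi|\leq CMd$.
Multiplying these bounds gives
\begin{equation}\label{eq:firstorder}
|\Theta-\Theta\circ\pi|^{2}\leq CMd\quad\text{in }\Omega_{T}.
\end{equation}

\begin{lemma}\label{lem:support}
Let $g\in C^{2}(\Omega_{T})$ satisfy $g\leq z$ on $\partial\Omega$.
Then $z\geq g-C_{g}d$ in $\Omega_{T}$, where $C_{g}$ depends only on the data and an upper bound for $\|g\|_{C^{2}}$.
\end{lemma}

\begin{proof}
Put $r=\max|Du|$, $V=Y-r\nu$ and $m=r+(\dv Y-g)/\tau$.
Since $Du-V=U+(u_{\nu}+r)\nu$, we have
\[
|Du-V|-m\geq u_{\nu}+r-m=(g-z)/\tau,
\]
with equality on $\partial\Omega$.
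It suffices to show that $|Du-V|-m-N\rho\leq0$ for some large $N$ with the stated dependence.
This holds on $\partial\Omega$, and on $\{d=T\}$ if $N$ is large.
At an interior maximum, choose a unit vector $e$ with $e\cdot(Du-V)=|Du-V|$.
Then $u_{e}-e\cdot V-m-N\rho$ has a maximum at the same point, and \eqref{eq:barrier} gives
\[
\Delta u\geq|Du_{e}|\geq N/2-C_{g},\qquad0\geq f_{e}+(cN-C_{g})\Delta u.
\]
These inequalities are incompatible for large $N$.
\end{proof}

The next lemma controls every term on the right of \eqref{eq:identity} on the boundary, except $|h|^{2}$.

\begin{lemma}\label{lem:boundary}
On $\partial\Omega$ we have $s\leq C$ and $f+|PHP|^{2}+|p|^{2}\leq Cs$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:sz}.
Fix $y\in\partial\Omega$ and put $\delta=\sqrt{z(y)}\leq C$.
Let $x$ be a minimum point of $z+|\cdot-y|^{2}$ on $\partial\Omega$.
Then
\[
0<z(x)\leq\delta^{2},\qquad|x-y|\leq\delta,\qquad|D_{T}z(x)|\leq2\delta.
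\]
The function $g=z(x)+|x-y|^{2}-|\cdot-y|^{2}$ lies below $z$ on $\partial\Omega$ and agrees with it at $x$.
Lemma \ref{lem:support} gives $z_{\nu}(x)\geq-C$.
By \eqref{eq:Dz}, $\Delta u(x)\leq C$, and so $\mu(x)\leq C\delta$.
Now \eqref{eq:identity} and $p=D_{T}z+\tau h$ give
\begin{equation}\label{eq:atx}
\sqrt{f}+|PHP|+|p|\leq C\delta\quad\text{at }x.
\end{equation}
On $\partial\Omega$ we have $Du=Y+\tau^{-1}(\dv Y-z)\nu$, so $|Du(x)-Du(y)|\leq C\delta$.
Hence the first order fields $p$ and $PHP=D_{T}^{2}\varphi-u_{\nu}A$ change by at most $C\delta$ between $x$ and $y$.
So does $\sqrt{f}$, which is Lipschitz on $\partial\Omega$ by \eqref{eq:rhs}.
Thus \eqref{eq:atx} also holds at $y$.
\end{proof}

\section{The tangential trace estimate}\label{sec:trace}

\subsection{A Jacobi-type inequality}

\begin{lemma}\label{lem:jacobi}
In the interior of $\Omega_{T}$,
\[
Ls\geq\frac{J^{2}}{4n}-C\big(1+\mu\Delta u+|D_{T}s|\Delta u\big),
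\qquad\text{where}\quad J=s_{\nu}+\tau\Delta u-\frac{h\cdot D_{T}s}{s}.
\]
\end{lemma}

\begin{proof}
Choose Cartesian coordinates with $e_{n}=\nu$ at the given point.
Greek indices run from $1$ to $n-1$, and $H_{\alpha}=D^{2}u_{\alpha}$.
Applying $L$ to $s=P:H$ and using \eqref{eq:linearized} and \eqref{eq:geometry}, we get
\begin{equation}\label{eq:Ls1}
Ls=\sum_{\alpha}\big(f_{\alpha\alpha}-\langle H_{\alpha},H_{\alpha}\rangle\big)+4F^{jk}A_{j\alpha}u_{\alpha nk}+H:LP.
\end{equation}
By \eqref{eq:geometry} and \eqref{eq:rankone}, $H:LP=2|A|^{2}(\Delta u)^{2}+O(\mu\Delta u)$.

We first correct $H_{\alpha}$ for the rotation of the normal.
Put $a_{\alpha}=Ae_{\alpha}$ and $S_{\alpha}=\nu\otimes a_{\alpha}-a_{\alpha}\otimes\nu$, and define the symmetric matrices
\[
R_{\alpha}=S_{\alpha}F-FS_{\alpha}=\nu\otimes Fa_{\alpha}+Fa_{\alpha}\otimes\nu-a_{\alpha}\otimes F\nu-F\nu\otimes a_{\alpha},
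\qquad G_{\alpha}=H_{\alpha}+R_{\alpha}.
\]
The commutator form shows that $\tr R_{\alpha}=0$ and $R_{\alpha}:H=0$.
Moreover, $P:R_{\alpha}=2a_{\alpha}\cdot h=(\partial_{\alpha}P):H$.
Together with \eqref{eq:rankone}, this gives
\begin{equation}\label{eq:G}
\langle G_{\alpha},H\rangle=f_{\alpha},\qquad P:G_{\alpha}=s_{\alpha},\qquad
R_{\alpha}=(\Delta u)(\nu\otimes a_{\alpha}+a_{\alpha}\otimes\nu)+O(\mu).
\end{equation}
We have $\langle H_{\alpha},H_{\alpha}\rangle=\langle G_{\alpha},G_{\alpha}\rangle+2H_{\alpha}:R_{\alpha}+|R_{\alpha}|^{2}$ for each $\alpha$, and
\[
2\sum_{\alpha}H_{\alpha}:R_{\alpha}=4F^{jk}A_{j\alpha}u_{\alpha nk}-4A_{\alpha\beta}F^{nj}u_{\alpha\beta j},\qquad
\sum_{\alpha}|R_{\alpha}|^{2}=2|A|^{2}(\Delta u)^{2}+O(\mu\Delta u).
\]
Substitution cancels the last two terms of \eqref{eq:Ls1} up to $O(\mu\Delta u)$ and leaves
\begin{equation}\label{eq:Ls2}
Ls=-\sum_{\alpha}\langle G_{\alpha},G_{\alpha}\rangle+4A_{\alpha\beta}F^{nj}u_{\alpha\beta j}+O(1+\mu\Delta u).
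\end{equation}

Next put $\theta_{\alpha}=s_{\alpha}/s$, $X_{\alpha}=G_{\alpha}-\theta_{\alpha}H$ and $\Xi^{2}=\sum_{\alpha}|PX_{\alpha}|^{2}$, with $\Xi\geq0$.
Since $P:X_{\alpha}=0$, we have $-\langle X_{\alpha},X_{\alpha}\rangle=|X_{\alpha}|^{2}-(X_{\alpha})_{nn}^{2}\geq|PX_{\alpha}|^{2}$.
Thus, for each $\alpha$, \eqref{eq:G} and \eqref{eq:rhs} give
\[
-\langle G_{\alpha},G_{\alpha}\rangle=-\langle X_{\alpha},X_{\alpha}\rangle-2\theta_{\alpha}f_{\alpha}+2f\theta_{\alpha}^{2}
\geq|PX_{\alpha}|^{2}-\frac{f_{\alpha}^{2}}{2f}\geq|PX_{\alpha}|^{2}-C.
\]
Since $H_{\alpha}=X_{\alpha}+\theta_{\alpha}H-R_{\alpha}$, it follows from \eqref{eq:products} and $\mu^{2}=s\Delta u$ that
\[
|F^{nj}u_{\alpha\beta j}|\leq|PH_{\alpha}F\nu|\leq C\big(\mu\Xi+|D_{T}s|\Delta u+\mu\Delta u\big).
\]
Inserting both estimates in \eqref{eq:Ls2} and using $\mu\leq\sqrt{2}\Delta u$, we obtain
\[
Ls\geq\tfrac{1}{2}\Xi^{2}-C\big(1+\mu\Delta u+|D_{T}s|\Delta u\big).
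\]
Finally, $\sum_{\alpha}u_{\alpha\alpha n}=s_{\nu}$ because $\partial_{\nu}P=0$.
By \eqref{eq:G}, $\sum_{\alpha}(X_{\alpha})_{\alpha n}=J+O(\mu)$.
Hence $J^{2}\leq2n\Xi^{2}+C\mu^{2}$, and the lemma follows.
\end{proof}

\subsection{Comparison with a loss in the exponent}

Fix $C_{0}\geq1+\max_{\Omega_{T}}|z|$, depending only on the data, and set
\[
\gamma=\frac{1}{64nC_{0}},\qquad K=M^{1-\gamma},\qquad Z=z+Kd.
\]
To prove Theorem \ref{thm:estimate}, we may assume that $M$ exceeds any threshold determined by the data.
We do so from now on, and $o(1)$ denotes a quantity that tends to zero as $M\to\infty$, at a rate depending only on the data.

Lemma \ref{lem:support} with $g=0$ gives
\begin{equation}\label{eq:Z}
z\geq-Cd,\qquad Z\geq(K-C)d\quad\text{in }\Omega_{T}.
\end{equation}
In particular, $Z>0$ in $\Omega_{T}$ by \eqref{eq:sz}, and $z\circ\pi\leq z+CMd\leq CM^{\gamma}Z$.
If $\Theta$ is of first order and $|\Theta|=|p|$ on $\partial\Omega$, then Lemma \ref{lem:boundary} and \eqref{eq:firstorder} yield
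\begin{equation}\label{eq:p}
|\Theta|^{2}\leq C(z\circ\pi+Md)\leq CM^{\gamma}Z\quad\text{in }\Omega_{T}.
\end{equation}
This applies in particular to $\Theta=p$.

\begin{proposition}\label{prop:trace}
If $M$ is sufficiently large, then $s\leq Z$ in $\Omega_{1/K}$.
\end{proposition}

\begin{proof}
Put $w=s-z$.
We claim that
\[
\Phi=(1+w^{+})^{1-2\gamma}-1-\tfrac{1}{3}Kd\leq0\quad\text{in }\Omega_{T}.
\]
Since $1-2\gamma\geq1/2$, the claim gives $1+w\leq(1+Kd/3)^{2}\leq1+Kd$ where $Kd\leq1$, as required.

On $\partial\Omega$ we have $\Phi=0$.
On $\{d=T\}$ we have $\Phi<0$, because $1+w^{+}\leq CM$ and $M^{1-2\gamma}=o(K)$.
Suppose that $\Phi$ has a positive interior maximum.
At that point $w>Kd/3$ and
\[
Dw=\kappa\nu,\qquad\kappa=\frac{K(1+w)^{2\gamma}}{3(1-2\gamma)}\geq\frac{K}{3}.
\]
By \eqref{eq:Z} and the choice of $C_{0}$, we have $Z/4\leq s\leq C_{0}(1+w)$.
Using $1+w\leq CM$ and \eqref{eq:p}, we find
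\begin{equation}\label{eq:small}
\mu\leq C(1+w)^{1/2}M^{1/2}\leq C(1+w)^{2\gamma}M^{1-2\gamma}=o(\kappa),\qquad
\frac{|p|^{2}}{s}\leq CM^{\gamma}=o(\kappa).
\end{equation}
The inequality $L\Phi\leq0$, together with $2\gamma C_{0}=1/(32n)$ and \eqref{eq:rankone}, gives
\begin{equation}\label{eq:upper}
Lw\leq\frac{2\gamma\kappa^{2}s}{1+w}+\kappa Ld\leq\frac{\kappa^{2}}{32n}-\tau_{0}\kappa\Delta u+o(\kappa^{2}).
\end{equation}

On the other hand, $Ds=Dz+\kappa\nu$.
By \eqref{eq:Dz}, $D_{T}s=p-\tau h=O(1+\mu)$ and
\[
J=\kappa+\tau s+O(1)+\frac{\tau|h|^{2}-p\cdot h}{s}\geq\kappa-C-\frac{|p|^{2}}{4\tau s}\geq\frac{\kappa}{2}.
\]
Lemma \ref{lem:jacobi}, \eqref{eq:Lz} and \eqref{eq:small} now give
\[
Lw\geq\frac{\kappa^{2}}{16n}-C(1+\Delta u+\mu\Delta u)\geq\frac{\kappa^{2}}{16n}-o(1)\big(\kappa^{2}+\kappa\Delta u\big).
\]
This contradicts \eqref{eq:upper} for large $M$.
\end{proof}

\section{Global \texorpdfstring{$C^{2}$}{C2} estimates}\label{sec:global}

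\subsection{The mixed derivative estimate}

By Proposition \ref{prop:trace},
\begin{equation}\label{eq:strip}
s\leq Z\leq C,\qquad\mu\leq\sqrt{Z\Delta u}\quad\text{in }\Omega_{1/K}.
\end{equation}
We first estimate the effect of $L$ on the tangential components of $U$.

\begin{lemma}\label{lem:LU}
Let $x\in\Omega_{1/K}$ satisfy $\Delta u(x)\geq1$, and let $e$ be a constant unit vector orthogonal to $\nu(x)$.
If $M$ is sufficiently large, then $|L(e\cdot U)|\leq CM^{\gamma/2}\sqrt{Z}\,\Delta u$ at $x$.
\end{lemma}

\begin{proof}
For a symmetric matrix field $Q$, write $L_{Q}=Q^{jk}\partial_{jk}$.
At any point where $e\perp\nu$, \eqref{eq:geometry} gives $\partial_{j}(Pe)=(Ae)_{j}\nu$, and hence
\begin{equation}\label{eq:LQ}
L_{Q}(e\cdot U)=L_{Q}u_{e}+2Ae\cdot QH\nu+e\cdot\big[(L_{Q}P)Du-L_{Q}Y\big].
\end{equation}
The field $\zeta=P\big[(L_{P}P)Du-L_{P}Y\big]$ is of first order.
To identify its boundary values, take $Q=P$ in \eqref{eq:LQ} at a boundary point, with any tangent vector $e$.
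The right side is $s_{e}+e\cdot\zeta$.
The left side is $-\tau e\cdot h$ by \eqref{eq:gauss}, because $U=0$ on $\partial\Omega$.
Thus $\zeta=-\tau h-D_{T}s=-p$ on $\partial\Omega$, by \eqref{eq:sz} and \eqref{eq:Dz}.
It follows from \eqref{eq:p} that $|\zeta|\leq CM^{\gamma/2}\sqrt{Z}$.

Now take $Q=F$ in \eqref{eq:LQ} at $x$.
By \eqref{eq:rankone}, \eqref{eq:products} and \eqref{eq:rhs},
\[
L(e\cdot U)=f_{e}+2Ae\cdot FH\nu+(\Delta u)\,e\cdot\zeta+O(\mu)=(\Delta u)\,e\cdot\zeta+O(\mu+\mu^{2}).
\]
Since $\Delta u\geq1$, \eqref{eq:strip} gives $\mu+\mu^{2}\leq C\sqrt{Z}\,\Delta u$.
\end{proof}

\begin{proposition}\label{prop:mixed}
If $M$ is sufficiently large, then $|h|^{2}\leq CKs$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
Let $B=C_{1}\sqrt{K}$, with $C_{1}\geq1$ to be fixed by the data, and put $\Psi=Bd\sqrt{Z}$.
We show that $|U|\leq\Psi$ in $\Omega_{1/K}$.
Since $\partial_{\nu}U=h$, dividing by $d$ and letting $d\to0$ then proves the proposition.

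Both $U$ and $\Psi$ vanish on $\partial\Omega$.
On a normal segment from $\partial\Omega$ to $\{d=1/K\}$, the integral of $\Delta u=s+\partial_{\nu}(u_{\nu})$ is bounded, by \eqref{eq:strip} and the gradient estimate.
At the inner endpoint, therefore,
\[
|U|\leq\int_{0}^{1/K}|h|\,dt\leq C\int_{0}^{1/K}\sqrt{\Delta u}\,dt\leq\frac{C}{\sqrt{K}}.
\]
There $Z\geq1/4$ by \eqref{eq:Z}, so $\Psi\geq C_{1}/(2\sqrt{K})$.
Thus $|U|\leq\Psi$ on $\{d=1/K\}$ if $C_{1}$ is large.

Suppose that $|U|-\Psi$ has a positive interior maximum, and let $e$ be the value of $U/|U|$ at that point.
Then $e\perp\nu$ there, and $e\cdot U-\Psi$ has a maximum at the same point.
Hence
\begin{equation}\label{eq:contact}
e\cdot h=\Psi_{\nu}=B\sqrt{Z}\Big(1+\frac{dZ_{\nu}}{2Z}\Big),\qquad L(e\cdot U)\leq L\Psi.
\end{equation}
By \eqref{eq:Dz} and \eqref{eq:strip}, $Z_{\nu}=K-\tau\Delta u+O(1)$.
If $\tau\Delta u\leq2K$, then \eqref{eq:Z}, \eqref{eq:strip} and \eqref{eq:contact} give
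\[
\frac{B\sqrt{Z}}{4}\leq B\sqrt{Z}\Big(1-\frac{K+C}{2(K-C)}\Big)\leq|h|\leq\sqrt{\frac{2KZ}{\tau_{0}}}.
\]
We exclude this by fixing $C_{1}$ so that also $C_{1}^{2}>32/\tau_{0}$.

Consequently $\tau\Delta u>2K$.
Since $\Delta u\leq M$ and $\gamma<1/3$, \eqref{eq:strip} and \eqref{eq:p} give
\[
\mu\leq C\sqrt{M}=o(K),\qquad|p|\mu\leq CM^{(1+\gamma)/2}Z=o(K)Z.
\]
Thus $Ld=-\tau\Delta u+o(K)$, and \eqref{eq:Lz} gives $LZ=Lz+KLd<0$.
Moreover, using $|h|^{2}\leq s\Delta u$ and $s\leq Z$,
\[
F\nu\cdot DZ=sZ_{\nu}-h\cdot(p-\tau h)\leq s(K+C)+|p|\mu\leq\big(K+o(K)\big)Z.
\]
It follows that
\begin{align*}
\frac{L\Psi}{B\sqrt{Z}}&=Ld+\frac{F\nu\cdot DZ}{Z}+\frac{d\,LZ}{2Z}-\frac{d\,F^{ij}Z_{i}Z_{j}}{4Z^{2}}\\
&\leq-\tau\Delta u+K+o(K)\leq-\tfrac{1}{4}\tau_{0}\Delta u.
\end{align*}
Combining this with \eqref{eq:contact} and Lemma \ref{lem:LU}, we get $B\leq CM^{\gamma/2}$.
This is false for large $M$, because $B\geq M^{(1-\gamma)/2}$.
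\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Suppose that $M$ exceeds the thresholds above.
By \eqref{eq:identity}, Lemma \ref{lem:boundary} and Proposition \ref{prop:mixed},
\[
2s\Delta u=2f+|PHP|^{2}+2|h|^{2}+s^{2}\leq CKs\quad\text{on }\partial\Omega.
\]
Since $s>0$, Lemma \ref{lem:reduction} gives $M\leq CM^{1-\gamma}$.
Hence $M\leq C$ in all cases.
The theorem follows from $|D^{2}u|\leq\Delta u$ and the $C^{1}$ estimate.
\end{proof}

\subsection{Existence and uniqueness}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend $\varphi$ to a $C^{3,1}$ function on $\mathbb{R}^{n}$, extend $f$ by zero, and extend $d$ as the signed distance, which is $C^{3,1}$ near $\partial\Omega$.
Let $d_{\varepsilon}$, $\varphi_{\varepsilon}$ and $f_{\varepsilon}$ be their mollifications at scale $\varepsilon$, and put $\Omega^{\varepsilon}=\{d_{\varepsilon}>2\varepsilon\}$.
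Then
\[
\{d>3\varepsilon\}\subset\Omega^{\varepsilon}\subset\{d>\varepsilon\}.
\]
Near $\partial\Omega$, the functions $d_{\varepsilon}$ are bounded in $C^{4}$ and converge to $d$ in $C^{3}$.
For small $\varepsilon$, therefore, $\Omega^{\varepsilon}$ is a smooth strictly mean convex domain, and the data of $(\Omega^{\varepsilon},\varphi_{\varepsilon},f_{\varepsilon}+\varepsilon)$ are controlled by the original data.
By \cite{CNS}, this triple has a smooth $2$-admissible solution $u^{\varepsilon}$.
Theorem \ref{thm:estimate} gives $\|u^{\varepsilon}\|_{C^{2}(\overline{\Omega^{\varepsilon}})}\leq C$.

Along a subsequence, $u^{\varepsilon}$ converges in $C^{1}_{\mathrm{loc}}(\Omega)$ and weakly-$*$ in $W^{2,\infty}_{\mathrm{loc}}(\Omega)$ to a function $u$ with $\|u\|_{C^{1,1}(\overline{\Omega})}\leq C$.
Since $|u^{\varepsilon}-\varphi_{\varepsilon}|\leq Cd$, we have $u=\varphi$ on $\partial\Omega$.
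The identity
\[
2\sigma_{2}[D^{2}v]=\dv\big((\Delta v)Dv-(D^{2}v)Dv\big)
\]
holds in distributions for $v\in W^{2,\infty}_{\mathrm{loc}}$, and its right side is continuous under this convergence.
Hence $\sigma_{2}[D^{2}u]=f$ almost everywhere.
Also $\Delta u\geq0$, so $u$ is $2$-admissible.

Let $u_{1},u_{2}\in C^{1,1}(\overline{\Omega})$ be two $2$-admissible solutions, and put $v=u_{1}+\varepsilon|x|^{2}$.
Almost everywhere,
\[
\big\langle D^{2}v+D^{2}u_{2},\,D^{2}(v-u_{2})\big\rangle=2\sigma_{2}[D^{2}v]-2f\geq0.
\]
The left side is a linear operator applied to $v-u_{2}$, whose coefficient matrix is bounded and at least $2(n-1)\varepsilon I$.
By Aleksandrov's maximum principle \cite[Theorem 9.1]{GT}, a $W^{2,n}$ subsolution of such an operator that is continuous on $\overline{\Omega}$ attains its maximum on $\partial\Omega$.
Thus $v-u_{2}\leq\varepsilon\max_{\partial\Omega}|x|^{2}$.
Letting $\varepsilon\to0$ gives $u_{1}\leq u_{2}$, and equality follows by symmetry.
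\end{proof}

\end{document}
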